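\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Pl}{Pl{\"u}cker }
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Symmetric Positive Tropical Flags and the Symmetric Positive Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

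\begin{document}
\maketitle

\begin{abstract}
The orthogonal Grassmannian of the planar Ising model, the Lagrangian Grassmannian and the cyclic symmetry loci are fixed loci of symmetries of totally non-negative flag varieties. We show that for each such locus the non-negative Dressian equals the non-negative tropicalization, and that its finite part is pure of the expected dimension. Both results come from a general theorem: for subtraction-free actions of a class of finite groups containing all cyclic groups, dihedral groups and $p$-groups, tropicalization commutes with taking fixed points. No parametrization of the fixed locus is needed.
\end{abstract}

\section{Introduction}

A solution of the tropical \Pl relations need not be the valuation of a linear space. Positivity removes this obstruction. The \emph{positive Dressian} equals the \emph{positive tropical Grassmannian} \cite{SW,ALS}, and the corresponding equality was proved for complete flags by Boretsky \cite{Bor} and for flags of consecutive ranks by Boretsky, Eur and Williams \cite{BEW}. In each case the totally non-negative (TNN) part is a union of cells with subtraction-free parametrizations, and one realizes a tropical point by substituting powers of $t$ for the parameters.

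Several other TNN spaces arise by imposing a symmetry on the \Pl coordinates. The equations $P_I=P_{[2k]\setminus I}$ define the TNN orthogonal Grassmannian, which compactifies the space of boundary correlations of planar Ising models \cite{GP}. Combining complementation with reversal gives the Lagrangian Grassmannian \cite{Kpm} and the flag varieties of types B and C \cite{BBEG}. Invariance under a rotation of $[n]$ gives the cyclic symmetry loci \cite{Karp,Fra}. Each of these has an evident Dressian, namely the set of symmetric points of the ambient one. We ask whether every such point has a \emph{symmetric} realization.

Without positivity the answer is no, even for realizable points of rank two (Example \ref{snowflake}); see \cite{GHSV} for the problem of self-dual realizations. If the symmetry permutes the parameters of some chart, as it does for Karpman's symmetric plabic graphs \cite{Kpm}, substituting powers of $t$ still works. In general there is no such chart, and the symmetric locus may have no totally positive rational point at all. Our main result, Theorem \ref{main}, holds regardless.

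\begin{intro}
Let $\Gamma$ be any group of symmetries, composed of rotations, reversal and complementation, of a Grassmannian or a flag variety of consecutive ranks. Every $\Gamma$-fixed point of the TNN Dressian is the valuation of a $\Gamma$-fixed TNN flag. Consequently, the TNN Dressian of the symmetric locus equals its TNN tropicalization.
\end{intro}

We also determine the dimension of these Dressians (Theorem \ref{dimension}).

\begin{intro}
The $\Gamma$-fixed points of the TNN Dressian with all coordinates finite form a pure fan, whose dimension is that of the manifold of $\Gamma$-fixed totally positive flags. For the rotation of order $m$ on $Gr(k,n)$, it is the number of pairs $1\le i\le k<j\le n$ with $m\mid j-i$.
\end{intro}

The mechanism behind both statements has nothing to do with flags. Call a finite group $\Gamma$ \emph{admissible} if it has subgroups $P\trianglelefteq H\trianglelefteq\Gamma$ such that $H/P$ is cyclic and both $P$ and $\Gamma/H$ have prime power order. Theorem \ref{lift} gives the following.

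\begin{intro}
If an admissible group acts on $\R_{>0}^d$ by subtraction-free rational maps, then every fixed point of the tropicalized action is the valuation of a positive fixed point.
\end{intro}

This applies to every positive variety in the sense of \cite{FG}, and in particular to cluster varieties. We give two further consequences. A real TNN flag whose \Pl coordinates are symmetric up to a factor $R$ lies within a factor polynomial in $R$ of an exactly symmetric one (Corollary \ref{stable}). For an arbitrary finite group acting on a punctured surface, invariant higher laminations come from invariant positive local systems (Corollary \ref{surface}).

The proof replaces parametrization by topology. The group acts on the leading coefficients of the realizations of a fixed tropical point, and positivity makes the space of leading coefficients contractible. An Euler characteristic count produces a fixed point there, and Hensel's lemma lifts it. These ingredients are classical. The count and the class of admissible groups are those of Oliver \cite{Oli}, and the lifting uses the Cartan--Bochner averaging trick. Real fixed points of finite order cluster automorphisms were studied by Ishibashi \cite{Ish}. The dimension theorem uses the contractive flow of Galashin, Karp and Lam \cite{GKL}.

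There are two things we do not prove. We do not know whether the general lifting theorem holds for non-admissible groups such as $A_5$; by \cite{Oli}, contractibility alone cannot decide this. We also say nothing about flags of non-consecutive ranks, since we take the theorems of \cite{Bor,BEW} as input.

Section 2 introduces the symmetric loci and recalls the parametrization of TNN flags. Section 3 treats subtraction-free actions in general. Section 4 returns to flags and proves the results on Dressians.

\section{Totally Non-Negative Flags and Their Symmetries}

Fix $n\ge3$ and $1\le a\le b\le n-1$.

\begin{definition}
The \textbf{flag variety} $Fl=Fl_{a,b;n}$ consists of the chains $V_a\subset V_{a+1}\subset\dots\subset V_b$ of subspaces of $n$-space with $\dim V_k=k$. Its \Pl coordinates $P_I$ are indexed by the sets $I\subset[n]$ with $a\le|I|\le b$, and are defined up to one scalar in each rank. A flag over an ordered field is \textbf{TNN} if all $P_I$ can be taken non-negative, and \textbf{totally positive} if they can be taken positive. Its \textbf{support} is $\{I\mid P_I\ne0\}$.
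\end{definition}

The case $a=b=k$ is the Grassmannian $Gr(k,n)$, and the case $(a,b)=(1,n-1)$ is the complete flag variety. The variety $Fl$ is cut out by the set $\mathfrak P$ of \textbf{incidence-\Pl relations}
\[
\sum_{j\in J\setminus I}(-1)^{|\{k\in J\mid k<j\}|+|\{i\in I\mid i>j\}|}\,P_{I\cup j}P_{J\setminus j},
\qquad a\le|I|+1\le|J|-1\le b .
\]

We consider three permutations of the index sets:
\begin{itemize}
\item the \textbf{reversal} $\rho(I)=\{n+1-i\mid i\in I\}$;
\item the \textbf{complementation} $\delta(I)=[n]\setminus I$, when $a+b=n$;
\item the \textbf{rotation} $c(I)=\{i+1 \bmod n\mid i\in I\}$, when $a=b$.
\end{itemize}
Let $\Sigma$ be the group generated by those that are defined. It acts on \Pl vectors, without signs, by $(\gamma P)_{\gamma I}=P_I$.

This action preserves $Fl$, and hence its TNN part. Indeed, $\rho$ is induced by reversing the coordinates, which changes all minors of a given size by the same sign. On $Gr(k,n)$, the rotation is induced by the signed shift $S(x_1,\dots,x_n)=((-1)^{k-1}x_n,x_1,\dots,x_{n-1})$. Finally, $\delta$ is induced by taking orthogonal complements for the form $\sum_i(-1)^ix_iy_i$. This last operation identifies $Fl_{a,b;n}$ with $Fl_{n-b,n-a;n}$ for any $a$ and $b$.

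\begin{definition}
For a subgroup $\Gamma\le\Sigma$, let $\mathfrak P_\Gamma$ consist of $\mathfrak P$ together with the binomials
\[
P_{\gamma I}P_J-P_IP_{\gamma J},\qquad \gamma\in\Gamma,\quad|I|=|J| .
\]
The \textbf{symmetric locus} $Fl^\Gamma$ is the zero set of $\mathfrak P_\Gamma$, that is, the set of flags fixed by $\Gamma$.
\end{definition}

\begin{example}\label{loci}
In $Gr(k,2k)$, the TNN fixed loci of $\delta$ and $\rho\delta$ are the orthogonal Grassmannian of \cite{GP} and the Lagrangian Grassmannian of \cite{Kpm}. In the complete flag variety, $\rho\delta$ fixes the symplectic flags if $n$ is even and the orthogonal flags if $n$ is odd. Subgroups of $\langle c\rangle$ give the loci of \cite{Fra}. A totally positive point of $Gr(2,4)$ fixed by $c$ satisfies $P_{13}^2=2P_{12}^2$, so it is not rational.
\end{example}

Let $C_\cS$ be the set of real TNN flags with support $\cS$. A \textbf{positive chart} for $C_\cS$ is a pair of mutually inverse bijections $\Phi:\R_{>0}^d\to C_\cS$ and $\Psi:C_\cS\to\R^d_{>0}$ with two properties. The coordinates $\Phi_I$, for $I\in\cS$, are polynomials with non-negative coefficients. The coordinates of $\Psi$ are Laurent monomials in the ratios $P_I/P_J$ with $I,J\in\cS$ and $|I|=|J|$.

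\begin{theorem}[\cite{MR,RW,Bor}]\label{completechart}
For complete flags, every non-empty $C_\cS$ has a positive chart.
\end{theorem}

Here $\Phi$ is the Marsh--Rietsch parametrization \cite{MR}, and the non-negativity of its coefficients is shown in \cite{RW}. The identification of its image with $C_\cS$ and the description of $\Psi$ are in \cite[Section 3]{Bor}. The passage to consecutive ranks is a standard completion, as in \cite{BEW}.

\begin{lemma}\label{chart}
Every TNN flag in $Fl$ extends to a TNN complete flag, and every non-empty $C_\cS\subset Fl$ has a positive chart.
\end{lemma}

\begin{proof}
Suppose $a>1$, and let $i$ be the least element that occurs in a member of $\cS$ of size $a$. For a flag in $C_\cS$, put $V_{a-1}=V_a\cap\{x_i=0\}$. Then $P_I(V_{a-1})=P_{I\cup i}(V_a)$ when $\min I>i$, and the other coordinates of $V_{a-1}$ vanish. So the extended flag is TNN, and its support $\cS'$ depends only on $\cS$. In any flag with support $\cS'$, the coordinate $x_i$ vanishes on $V_{a-1}$, so that flag arises in this way. Thus $C_{\cS'}\to C_\cS$ is a bijection, and the new \Pl coordinates are copies of old ones. Taking orthogonal complements gives the same construction for $b<n-1$. Iterate, and apply Theorem \ref{completechart}.
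\end{proof}

By Tarski's transfer principle, the same maps $\Phi$ and $\Psi$ are mutually inverse over every real closed field containing $\R$. Being rational, they are then mutually inverse over every ordered field containing $\R$.

\section{Fixed Points of Subtraction-Free Actions}

\subsection{Real Fixed Points}

A rational function is \textbf{subtraction-free} if it can be written as $A/B$, where $A$ and $B$ are non-zero polynomials with non-negative real coefficients. Its \textbf{tropicalization} is
\[
\Trop(A/B)(y)=\min_{m\in\operatorname{supp}A}\langle m,y\rangle-\min_{m\in\operatorname{supp}B}\langle m,y\rangle .
\]

\begin{definition}
A \textbf{subtraction-free action} $g$ of a finite group $\Gamma$ is an action on $\R_{>0}^d$ by maps $g_\gamma$ whose coordinates are subtraction-free. We write $\Fix(g)\subset\R^d_{>0}$ for its fixed set, and $\Fix^t(g)\subset\R^d$ for the set of common fixed points of the maps $\Trop g_\gamma$.
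\end{definition}

The identities $g_\gamma g_{\gamma'}=g_{\gamma\gamma'}$ are identities of rational maps, so $\Gamma$ also acts on $K^d_{>0}$ for every ordered field $K\supset\R$. The set $\Fix(g)$ is a closed submanifold, possibly with components of different dimensions. The set $\Fix^t(g)$ is a finite union of rational polyhedral cones.

\begin{definition}
Let $q$ be a prime. A finite group $\Gamma$ is \textbf{$q$-admissible} if it has subgroups $P\trianglelefteq H\trianglelefteq\Gamma$ such that $P$ is a $p$-group for some prime $p$, the quotient $H/P$ is cyclic, and $\Gamma/H$ is a $q$-group. Trivial groups are allowed at each step. It is \textbf{admissible} if it is $q$-admissible for some $q$.
\end{definition}

Every subgroup $\Gamma\le\Sigma$ is $2$-admissible: take $P$ trivial and $H=\Gamma\cap\langle c\rangle$, which has index dividing $4$. (If $c$ is not defined, take $H$ trivial.)

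\begin{proposition}\label{euler}
For a subtraction-free action $g$ of a $q$-admissible group, $\Fix(g)$ has the homotopy type of a finite complex and $\chi(\Fix(g))\equiv1\pmod q$. In particular, $\Fix(g)$ is not empty.
\end{proposition}

\begin{proof}
The function
\[
f(u)=\sum_{\gamma\in\Gamma}\sum_{j=1}^d\bigl(g_\gamma(u)_j+g_\gamma(u)_j^{-1}\bigr)
\]
is smooth, invariant and proper on $\R_{>0}^d$. It is semialgebraic, so it has finitely many critical values. Choose $r$ larger than all of them, and let $M=\{f\le r\}$. The gradient flow of $f$ for an invariant metric gives an equivariant deformation retraction of $\R^d_{>0}$ onto $M$. Hence $M$ is a compact contractible manifold with boundary, and $\Fix(g)\simeq M^\Gamma$.

The rest is the argument of \cite{Oli}. Triangulate $M$ equivariantly \cite{Ill}, and subdivide so that an element which preserves a simplex fixes it pointwise. By Smith's theorem \cite[Chapter III]{Bre}, the finite complex $M^P$ is acyclic over $\mathbb F_p$, and hence over $\mathbb Q$. A generator of $H/P$ therefore has Lefschetz number $1$ on $M^P$. For a simplicial map of finite order the Lefschetz number is the Euler characteristic of the fixed set, so $\chi(M^H)=1$. The $q$-group $\Gamma/H$ permutes the simplices of $M^H$ not in $M^\Gamma$ in orbits of size divisible by $q$. Thus $\chi(M^\Gamma)\equiv1\pmod q$.
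\end{proof}

\subsection{Lifting Tropical Fixed Points}

Let $K\supset\R$ be an ordered field. The elements bounded in absolute value by a real number form a valuation ring $\cO$, with maximal ideal $\fm$, residue field $\R$ and valuation $\val$. Non-negative elements do not cancel: $\val(x+x')=\min(\val x,\val x')$ for $x,x'\ge0$. Consequently
\begin{equation}\label{valtrop}
\val F(x)=\Trop F(\val x)\qquad\text{for $F$ subtraction-free and } x\in K_{>0}^d .
\end{equation}

We call $K$ \textbf{Henselian} if $\cO$ is. Examples are $\R((t))$ and all real closed $K$. The latter include the ultrapowers of $\R$ and the field $\K$ of Hahn series with real coefficients and real exponents. We use Hensel's lemma in the following form \cite{Kuh}: if a square system of polynomials over $\cO$ vanishes modulo $\fm$ at $\bar u$ and its Jacobian there is invertible modulo $\fm$, then it has a unique zero in $\bar u+\fm^d$.

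Products and quotients of vectors are taken coordinatewise.

\begin{theorem}\label{lift}
Let $g$ be a subtraction-free action of an admissible group $\Gamma$, and let $K$ be Henselian. Suppose that $x\in K^d_{>0}$ satisfies $\val g_\gamma(x)=\val x$ for all $\gamma\in\Gamma$. Then there is a $\Gamma$-fixed point $x'\in K^d_{>0}$ with $\val x'=\val x$. In particular, $\Fix^t(g)$ is the set of valuations of the fixed points in $\K^d_{>0}$.
\end{theorem}

\begin{proof}
Let $U\subset K^d_{>0}$ be the set of vectors of valuation zero, and put
\[
h_\gamma(u)=g_\gamma(xu)/x .
\]
By \eqref{valtrop} and the hypothesis, this is an action of $\Gamma$ on $U$. We must find a fixed point of it.

\emph{Reduction.} Each coordinate of $h_\gamma$ is a quotient $A/B$ of polynomials with non-negative coefficients in $K$. Evaluating at $u=(1,\dots,1)$ shows that the least valuation of a coefficient is the same for $A$ as for $B$. After dividing both by a positive element of that valuation, they have coefficients in $\cO$. Their reductions $\bar A$ and $\bar B$ are then non-zero real polynomials with non-negative coefficients. The quotients $\bar A/\bar B$ define maps $\bar h_\gamma$ of $\R_{>0}^d$ to itself, with
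\[
\overline{h_\gamma(u)}=\bar h_\gamma(\bar u)\qquad(u\in U).
\]
Since reduction maps $U$ onto $\R^d_{>0}$, the maps $\bar h_\gamma$ form a subtraction-free action of $\Gamma$. By Proposition \ref{euler}, it has a fixed point $u_0\in\R^d_{>0}$. The set $u_0+\fm^d\subset U$ is therefore preserved by $h$.

\emph{Averaging.} The Jacobians $J_\gamma=D\bar h_\gamma(u_0)$ form a real representation of $\Gamma$. On $u_0+\fm^d$, define
\[
\psi(u)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}J_\gamma^{-1}\bigl(h_\gamma(u)-u_0\bigr).
\]
Reindexing the sum gives $\psi(h_\gamma(u))=J_\gamma\psi(u)$. Modulo $\fm$, we have $\psi(u_0)\equiv0$ and $D\psi(u_0)\equiv\mathrm{Id}$. The product of the denominators occurring in $\psi$ takes unit values on $u_0+\fm^d$. After clearing it, Hensel's lemma shows that $\psi$ has exactly one zero $u$ in $u_0+\fm^d$. Each $h_\gamma(u)$ is also such a zero, so $u$ is fixed. Take $x'=xu$.

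For the last assertion, apply this to $x=t^y$ with $y\in\Fix^t(g)$. The reverse inclusion is \eqref{valtrop}.
\end{proof}

\begin{example}
The group must be finite. The subtraction-free automorphism $(x_1,x_2)\mapsto(x_1,x_2(1+x_1))$ has no positive fixed point, although its tropicalization fixes the half-plane $y_1\ge0$.
\end{example}

Arbitrary finite groups are allowed when the action is assembled from admissible pieces.

\begin{proposition}\label{blocks}
Let $g$ be a subtraction-free action of a finite group $\Gamma$. Suppose that the coordinates split into blocks $(x_0,x_1,\dots,x_s)$, and that $\Gamma$ permutes $\{1,\dots,s\}$ with admissible stabilizers. Suppose further that:
\begin{enumerate}
\item for $i\ge1$, block $\gamma i$ of $g_\gamma(x)$ depends only on $x_i$;
\item block $0$ of $g_\gamma(x)$ is $b_\gamma(x_1,\dots,x_s)\,\pi_\gamma(x_0)$, where $\pi_\gamma$ permutes coordinates.
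\end{enumerate}
Then the conclusion of Theorem \ref{lift} holds.
\end{proposition}

\begin{proof}
For one $i$ in each orbit, apply Theorem \ref{lift} to the action of its stabilizer on block $i$, and transport the result to the other blocks of the orbit. This gives a fixed tuple $(x'_1,\dots,x'_s)$ with the original valuations. Over this tuple, $\Gamma$ acts on block $0$ by the maps $z\mapsto b_\gamma\pi_\gamma(z)$, which commute with geometric means. By \eqref{valtrop}, every point in the orbit of $x_0$ is $x_0$ times a vector of positive units. Positive units have positive roots of all orders, by Hensel's lemma. So the geometric mean of this orbit is defined over $K$, is fixed, and has the valuation of $x_0$.
\end{proof}

\subsection{Distance and Dimension}

Write $\Log x=(-\log x_1,\dots,-\log x_d)$, and give $\R^d$ the maximum norm.

\begin{lemma}\label{bounded}
For a subtraction-free action $g$ of any finite group there is a constant $C_0$ such that
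\[
\|\Log g_\gamma(x)-\Trop g_\gamma(\Log x)\|\le C_0,
\qquad
\dist(y,\Fix^t(g))\le C_0\max_\gamma\|\Trop g_\gamma(y)-y\|
\]
for all $x\in\R^d_{>0}$ and $y\in\R^d$. In particular, $\Log\Fix(g)$ lies within a bounded distance of $\Fix^t(g)$.
\end{lemma}

\begin{proof}
A polynomial with non-negative coefficients is within a constant factor of its largest monomial. This gives the first bound. For the second, cover $\R^d$ by finitely many polyhedral cones on which all the maps $\Trop g_\gamma$ are linear. On each cone use Hoffman's inequality \cite{Hof}: for a polyhedral cone $\sigma$ and a linear map $L$, the distance from $y\in\sigma$ to $\sigma\cap\ker L$ is at most a constant times $\|Ly\|$.
\end{proof}

\begin{theorem}\label{distance}
For a subtraction-free action $g$ of an admissible group there is a constant $C$ such that, for all $x\in\R^d_{>0}$,
\[
\dist(\Log x,\Log\Fix(g))\le C\Bigl(1+\max_\gamma\|\Log g_\gamma(x)-\Log x\|\Bigr).
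\]
\end{theorem}

\begin{proof}
By Lemma \ref{bounded}, it suffices to show that $\Fix^t(g)$ lies within a bounded distance of $\Log\Fix(g)$. Suppose instead that there are points $y_\nu\in\Fix^t(g)$ whose distance from $\Log\Fix(g)$ tends to infinity. Let $K$ be the ultrapower of $\R$ along a non-principal ultrafilter on the indices $\nu$, and let $x\in K^d_{>0}$ be the class of the sequence $(e^{-y_\nu})$. By Lemma \ref{bounded}, the coordinates of $g_\gamma(x)/x$ lie between $e^{-C_0}$ and $e^{C_0}$, so $\val g_\gamma(x)=\val x$. Theorem \ref{lift} gives a fixed point $x'=(x'_\nu)$ such that the coordinates of $x'/x$ lie between $e^{-B}$ and $e^B$ for some real $B$. For infinitely many $\nu$, the point $x'_\nu$ is then fixed and $\|\Log x'_\nu-y_\nu\|\le B$. This is a contradiction.
\end{proof}

The tropicalization of a real variety can have smaller dimension than the variety, because compact directions are invisible to it. The parity statement in Proposition \ref{euler} excludes this for fixed loci.

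\begin{theorem}\label{pure}
Let $g$ be a subtraction-free action of a $2$-admissible group, and suppose that $\Fix(g)$ is contractible of dimension $e$. Then $\Fix^t(g)$ is pure of dimension $e$.
\end{theorem}

\begin{proof}
Choose a complete rational fan which has $\Fix^t(g)$ as a subfan and refines the normal fans of the Newton polytopes of all numerators and denominators of the $g_\gamma$. Let $\sigma$ be a maximal cone of this subfan, let $V$ be its span, and let $y$ be an integer point in its relative interior. We show that $\dim V=e$.

\emph{Degeneration.} For $s>0$, put $h^s_\gamma(u)=s^{-y}g_\gamma(s^yu)$. This action is conjugate to $g$. Since $y\in\Fix^t(g)$, each coordinate of $h^s_\gamma$ is a quotient of polynomials in $(s,u)$ with non-negative coefficients, neither of which vanishes at $s=0$. We obtain a smooth action on $[0,\infty)\times\R^d_{>0}$ preserving $s$. Its restriction $h^0$ to $s=0$ is subtraction-free: it arises by replacing every numerator and denominator by its initial form at $y$. Let $Z=\Fix(h^0)$. By Proposition \ref{euler}, $\chi(Z)$ is odd.

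\emph{A compact slice.} The initial forms are the same throughout the relative interior of $\sigma$, so they are homogeneous for the group $\exp(V)$. Since each $\Trop g_\gamma$ is the identity on $\sigma$, the action $h^0$ commutes with multiplication by $\exp(V)$. Therefore $Z\cong N\times V$, where $N=Z\cap\exp(V^\perp)$ is a manifold without boundary. For $w\in\R^d$ and small $\varepsilon>0$ we have
\[
\Trop g_\gamma(y+\varepsilon w)=y+\varepsilon\Trop h^0_\gamma(w).
\]
As $\sigma$ is maximal, $\Fix^t(g)$ agrees with $V$ near $y$, and so $\Fix^t(h^0)=V$. By Lemma \ref{bounded}, $\Log Z$ lies within a bounded distance of $V$. Hence $N$ is compact, and $\chi(N)=\chi(Z)$ is odd.

\emph{The tangent bundle.} Average the vector field $\partial/\partial s$ over $\Gamma$. The result is an invariant vector field $\xi$ with $ds(\xi)=1$. Let $\Omega$ be an invariant, relatively compact, open neighborhood of $N$ in the slice $s=0$. For small $\varepsilon>0$, the flow of $\xi$ carries $\Omega$ equivariantly onto an open subset of the slice $s=\varepsilon$. Thus $Z\cap\Omega$ is diffeomorphic to an open subset of the contractible manifold $\Fix(g)$, and its tangent bundle is trivial of rank $e$.

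It follows that $N$ has pure dimension $e-\dim V$ and that $TN$ is stably trivial. Modulo $2$, the Euler characteristic of a closed manifold is its top Stiefel--Whitney number \cite[Section 11]{MS}. If $\dim N>0$, this number vanishes, contradicting the fact that $\chi(N)$ is odd. So $\dim V=e$.
\end{proof}

\section{Tropicalizing the Symmetric Loci}

A \textbf{tropical vector} $p=(p_I)$ has entries in $\R\cup\{\infty\}$, not all infinite in any rank, and is taken up to adding a constant in each rank. It is a \textbf{positive solution} of a real multi-homogeneous polynomial if the least value of $p$ on the monomials with positive coefficient equals the least value on those with negative coefficient. Here the value of $p$ on $\prod P_I^{m_I}$ is $\sum m_Ip_I$, and an empty minimum is $\infty$.

\begin{definition}
Let $\Gamma\le\Sigma$. The \textbf{symmetric TNN Dressian} $FlDr_\Gamma^{\ge0}$ is the set of common positive solutions of $\mathfrak P_\Gamma$. The \textbf{symmetric TNN tropical flag variety} $trFl_\Gamma^{\ge0}$ is the set of common positive solutions of all multi-homogeneous polynomials in the ideal generated by $\mathfrak P_\Gamma$. We write $FlDr_\Gamma^{>0}$ for the points of $FlDr_\Gamma^{\ge0}$ with all entries finite, and omit $\Gamma$ when it is trivial.
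\end{definition}

The binomials in $\mathfrak P_\Gamma$ say that $p_{\gamma I}+p_J=p_I+p_{\gamma J}$. Thus $FlDr^{\ge0}_\Gamma$ is exactly the set of $\Gamma$-fixed points of $FlDr^{\ge0}$. We need the known case of the trivial group.

\begin{theorem}[\cite{Bor,BEW}]\label{known}
Every point of $FlDr^{\ge0}$ is the valuation of a TNN flag over $\K$.
\end{theorem}

For complete flags this is \cite[Section 4]{Bor}, where each point is written as $\Trop\Phi(y)$ for one of the charts of Theorem \ref{completechart}. For consecutive ranks, \cite[Theorem A]{BEW} identifies $FlDr^{\ge0}$ with the closure of the set of valuations of TNN flags over Puiseux series. These flags extend to complete ones by Lemma \ref{chart}, and the TNN complete flag Dressian is compact. So every point of $FlDr^{\ge0}$ is a truncation of a point of that Dressian, and the stated form follows.

\begin{theorem}\label{main}
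For every $\Gamma\le\Sigma$, the following sets coincide:
\begin{enumerate}
\item the set of valuations of $\Gamma$-fixed TNN flags over $\K$;
\item the symmetric TNN tropical flag variety $trFl_\Gamma^{\ge0}$;
\item the symmetric TNN Dressian $FlDr_\Gamma^{\ge0}$.
\end{enumerate}
A point whose finite entries are integers is the valuation of a $\Gamma$-fixed TNN flag over $\R((t))$.
\end{theorem}

\begin{proof}
If a real polynomial vanishes at a point with non-negative coordinates, its positive and negative parts take equal values there, and neither has any cancellation. So the first set lies in the second. The second lies in the third by definition.

Let $p\in FlDr_\Gamma^{\ge0}$ and $\cS=\{I\mid p_I<\infty\}$. By Theorem \ref{known}, $p$ is the valuation of a TNN flag over $\K$ with support $\cS$. Let $(\Phi,\Psi)$ be a positive chart for $C_\cS$, and put $y=\Trop\Psi(p)$. By \eqref{valtrop}, $p=\Trop\Phi(y)$.

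Since $\cS$ is $\Gamma$-invariant, the maps $g_\gamma=\Psi\circ\gamma\circ\Phi$ form a subtraction-free action of the admissible group $\Gamma$. Moreover,
\[
\val g_\gamma(t^y)=\Trop\Psi(\gamma p)=\Trop\Psi(p)=y .
\]
Theorem \ref{lift} gives a fixed point $x'\in\K^d_{>0}$ of valuation $y$. Then $\Phi(x')$ is a $\Gamma$-fixed TNN flag of valuation $p$. If $p$ is integral, then so is $y$, and the same argument works over $\R((t))$.
\end{proof}

\begin{example}\label{snowflake}
Positivity cannot be replaced by realizability. In $Gr(2,6)$, let $p_{14}=p_{25}=p_{36}=1$, and let all other entries be $0$. This vector is fixed by $c^3$ and is realized by the six points $0,1,2,t,1+t,2+t$ on a line. Suppose it had a realization fixed by $c^3$, with complex coefficients allowed. Since $P_{14}\neq0$, we would have $P_{c^3I}=P_I$ for all $I$. Let $\alpha,\beta,\kappa$ be the residues of $P_{24}/P_{12}$, $P_{35}/P_{23}$ and $P_{13}/P_{34}$. The \Pl relations on $1234$, $2345$ and $3456$ give $\alpha\kappa=\alpha\beta=\beta\kappa=1$, so $\alpha^2=1$. The relation on $1245$ reads $P_{14}P_{25}=P_{12}^2+P_{24}^2$ and gives $\alpha^2=-1$, a contradiction.
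\end{example}

We turn to dimensions. Let $Fl_{>0}^\Gamma$ be the manifold of real totally positive flags fixed by $\Gamma$.

\begin{theorem}\label{dimension}
For every $\Gamma\le\Sigma$, the fan $FlDr^{>0}_\Gamma$ is pure of dimension $\dim Fl_{>0}^\Gamma$. If $Fl=Gr(k,n)$ and $\Gamma=\langle c^{n/m}\rangle$ for a divisor $m$ of $n$, this dimension is
\[
e(k,n,m)=\bigl|\{(i,j)\mid1\le i\le k<j\le n,\ \ m\mid j-i\}\bigr| .
\]
\end{theorem}

\begin{proof}
Take a positive chart for the totally positive flags, and define $g$ as in the proof of Theorem \ref{main}. Then $\Phi$ identifies $\Fix(g)$ with $Fl^\Gamma_{>0}$, and $\Trop\Phi$ is a piecewise linear homeomorphism from $\Fix^t(g)$ to $FlDr_\Gamma^{>0}$. By Theorem \ref{pure}, the first claim follows once $Fl^\Gamma_{>0}$ is known to be contractible. We use the flow of \cite{GKL}.

Let $T_k$ be the adjacency matrix of the connected graph on $k$-subsets in which two sets are adjacent when their symmetric difference is $\{i,i+1\}$. If $a=b$, allow $\{n,1\}$ as well. Then $T_k$ is the Lie algebra action on $\bigwedge^k\R^n$ of the matrix $\sum_i(E_{i,i+1}+E_{i+1,i})$ if $a<b$, and of $S+S^{-1}$ if $a=b$. Hence the maps $(\exp(sT_k))_k$ preserve $Fl$. They commute with $\Sigma$, and they preserve total positivity for $s\ge0$.

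By the Perron--Frobenius theorem, the top eigenvalue of the symmetric matrix $T_k$ is simple and has a positive eigenvector. As $s\to\infty$, the flow therefore converges, uniformly on TNN flags, to a single totally positive flag $F_0$ fixed by $\Sigma$. This contracts $Fl_{>0}^\Gamma$ to $F_0$.

For the Grassmannian, let $\zeta=e^{2\pi\sqrt{-1}/n}$. The eigenvalues of $S$ are $\zeta^{i-(k+1)/2}$ for $1\le i\le n$, and the first $k$ have the largest real parts. So $F_0$ is spanned by the first $k$ eigenvectors; it is the point studied in \cite{Karp}. The eigenvalues of $c$ on the complexified tangent space $\operatorname{Hom}(F_0,\mathbb C^n/F_0)$ are $\zeta^{j-i}$ for $i\le k<j$. Those fixed by $c^{n/m}$ are the ones with $m\mid j-i$. This recovers the dimension of the cyclic symmetry locus \cite{Fra} and proves the formula.
\end{proof}

A height function on the hypersimplex $\Delta_{k,n}$ induces a subdivision into positroid polytopes exactly when it lies in the positive Dressian \cite{SW,ALS,LPW}. This gives a polyhedral form of the two theorems.

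\begin{cor}
Let $Fl=Gr(k,n)$ and $\Gamma\le\Sigma$. Every $\Gamma$-invariant regular positroid subdivision of $\Delta_{k,n}$ is induced by the valuation of a $\Gamma$-fixed totally positive point. If the subdivision has no proper refinement of the same kind, then the invariant height functions inducing it, modulo constants, form a cone of dimension $\dim Fl^\Gamma_{>0}$.
\end{cor}

\begin{proof}
The height functions inducing the subdivision form a convex $\Gamma$-invariant cone. Averaging gives an invariant one, $p$, to which Theorem \ref{main} applies. Points of $FlDr_\Gamma^{>0}$ near $p$ induce invariant refinements. If there is no proper one, the cone in question is open in $FlDr_\Gamma^{>0}$, and Theorem \ref{dimension} gives its dimension.
\end{proof}

\begin{example}
We have $e(2,6,2)=4$ and $e(2,6,3)=2$. The invariant linear height functions account for $2$ and $1$ of these dimensions, respectively. What remains is the fan of centrally symmetric dissections of a hexagon in the first case, and the line formed by its two inscribed triangles in the second.
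\end{example}

Theorem \ref{distance} gives a statement about real flags with no tropical language in it.

\begin{cor}\label{stable}
There is a constant $C=C(n)$ with the following property. Let $\Gamma\le\Sigma$ and $R\ge1$, and let $F$ be a real TNN flag with
\[
P_{\gamma I}(F)P_J(F)\le R\,P_I(F)P_{\gamma J}(F)\qquad(\gamma\in\Gamma,\ |I|=|J|).
\]
Then there is a $\Gamma$-fixed TNN flag $F'$ which, suitably scaled, satisfies
\[
(2R)^{-C}P_I(F)\le P_I(F')\le(2R)^CP_I(F)\qquad\text{for all } I .
\]
\end{cor}

\begin{proof}
The hypothesis forces the support $\cS$ of $F$ to be $\Gamma$-invariant. Take a positive chart for $C_\cS$, and let $x=\Psi(F)$. Since $\Psi$ is monomial, $\|\Log g_\gamma(x)-\Log x\|$ is at most a constant times $\log R$. By Theorem \ref{distance}, there is a fixed point $x'$ with $\|\Log x'-\Log x\|$ at most a constant times $\log(2R)$. Polynomials with non-negative coefficients are Lipschitz in logarithmic coordinates, so $F'=\Phi(x')$ has the required property. For given $n$ there are finitely many choices of $a$, $b$, $\Gamma$ and $\cS$.
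\end{proof}

We end with configurations of flags on a surface. Let $X$ be an oriented surface of finite type with at least one puncture and negative Euler characteristic. Fock and Goncharov \cite[Sections 9--10]{FG} attach to each ideal triangulation a chart on the space of framed $PGL_n$-local systems on $X$, with coordinates on the edges and inside the triangles. Changes of chart are subtraction-free. A flip transforms the coordinates interior to its quadrilateral among themselves, multiplies each coordinate on its sides by a function of the interior ones, and leaves the rest unchanged. The tropical points of this space are called \textbf{higher laminations}.

\begin{cor}\label{surface}
Let $\Gamma$ be any finite group of orientation-preserving diffeomorphisms of $X$. Every $\Gamma$-invariant higher lamination is the valuation of a $\Gamma$-invariant positive framed local system over $\K$.
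\end{cor}

\begin{proof}
Choose an invariant complete hyperbolic metric of finite area, with horocycles of equal length at the cusps. The Epstein--Penner construction \cite{EP} gives a $\Gamma$-invariant decomposition of $X$ into ideal polygons. The stabilizer of each polygon acts on it by rotations, and so is cyclic. Triangulate the polygons arbitrarily. Let $x_0$ consist of the coordinates on the sides of the polygons, and let $x_i$ consist of those interior to the $i$th polygon. Each $\gamma$ acts by a relabelling followed by flips inside the polygons, so Proposition \ref{blocks} applies.
\end{proof}

\end{document}
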